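\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\skp}[1]{\langle#1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{Int}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\tr}{tr}

\title[Everywhere extreme non-differentiability]{Everywhere extreme non-differentiability of typical Lipschitz mappings in arbitrary dimension}
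\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dymond and Maleva proved that a typical $1$-Lipschitz mapping is extremely non-differentiable at a typical point of any given subset of a normed space, and at every point of it if the space is finite-dimensional and the set is $F_\sigma$ purely unrectifiable. We study when `every point' holds in arbitrary dimension.

For mappings into a finite-dimensional space, or into any absolute Lipschitz retract, a separable set has this property if and only if it is a countable union of sets with purely unrectifiable ultrapowers. The same criterion holds for every co-domain if the set has finite Nagata dimension, or if it is $\sigma$-compact and one of the two spaces has the bounded approximation property. Without such hypotheses it fails, both in Hilbert space and for a compact set in a subspace of $\ell_4$.
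\end{abstract}
\maketitle

\section{Introduction}
This paper asks on which subsets of a normed space a typical Lipschitz mapping is as far from differentiable as possible at every single point. Dymond and Maleva~\cite[Theorem~1.1]{DM} showed that, for any set $E$, a typical $1$-Lipschitz mapping $f$ is \emph{extremely non-differentiable} at residually many points of $E$: every operator of norm at most $1$ from a prescribed separable space acts as a derivative of $f$ along some sequence of scales. In~\cite[Theorem~1.2]{DM} they obtained this at all points of $E$, provided that the domain is finite-dimensional and $E$ is $F_\sigma$ and purely unrectifiable. We remove the restriction on the dimension and prove a converse.

The earlier results about all points of a set concern finite-dimensional domains. Preiss and Ti\v{s}er~\cite{PT} proved that a typical $1$-Lipschitz function on an interval is nowhere differentiable in an analytic set precisely when the set lies in an $F_\sigma$ null set. In $\R^d$ the corresponding sets are those lying in an $F_\sigma$ purely unrectifiable set. This is due to Dymond and Maleva~\cite{DMdich} for real-valued functions, and to Merlo~\cite{Merlo} for directional derivatives of mappings into $\R^m$, $m\ge d$. Beyond finite dimension, Bate~\cite{Bate} and Aliaga, Gartland, Petitjean and Proch\'azka~\cite{AGPP} showed that real-valued Lipschitz functions on a compact purely unrectifiable metric space can be approximated by locally flat ones. Our contributions are the following.
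\begin{itemize}
\item We identify a metric condition, $\sigma$-super-unrectifiability, which replaces `contained in an $F_\sigma$ purely unrectifiable set' in infinite dimension. Theorem~\ref{thm:main} shows that it gives extreme non-differentiability at every point in three general settings. Both main theorems of~\cite{DM} follow from this.
\item Theorem~\ref{thm:nec} shows that the condition is necessary for every separable set, analytic or not, and every non-trivial co-domain.
\item Theorem~\ref{thm:examples} shows that the verbatim extension of~\cite[Theorem~1.2]{DM} is false in every infinite-dimensional Banach space, and that in general it is false even for compact sets.
\end{itemize}

\subsection{Main results.}
Throughout, $X$ is a real normed space, $Y$ is a real Banach space, $W$ is a separable subspace of the space $\mc L(X,Y)$ of bounded operators, and $Q\subseteq X$ is bounded. The space $\Lip_1(Q,Y)$ of $1$-Lipschitz mappings $Q\to Y$ is complete in the supremum metric. A \emph{typical} mapping has a property if the mappings with that property form a residual set. For $f\colon Q\to Y$, $x\in\inter Q$ and small $r>0$ let
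\begin{gather*}
\osc(f,x,r)=\sup_{\norm u\le r}\norm{f(x+u)-f(x)},\\
\mc D_f(x)=\Bigl\{T\in\mc L(X,Y)\colon\liminf_{r\to0+}\frac{\osc(f-T,x,r)}{r}=0\Bigr\}.
\end{gather*}
We call $E\subseteq\inter Q$ a \emph{$W$-extreme set} if a typical $f\in\Lip_1(Q,Y)$ satisfies $\mc D_f(x)\supseteq\Ball_W$ for every $x\in E$. Here $\Ball_W$ is the closed unit ball of $W$.

\begin{define}
A set $F\subseteq X$ is \emph{super-unrectifiable} if, for every $A\subseteq\R$ of positive Lebesgue measure and every $L\ge1$, some finite subset of $A$ has no $L$-bi-Lipschitz embedding into $F$. A countable union of such sets is \emph{$\sigma$-super-unrectifiable}.
\end{define}
A bounded set is super-unrectifiable exactly when its ultrapower is purely unrectifiable. For compact sets the notion therefore coincides with pure unrectifiability; see Lemma~\ref{lem:ultra}. The other terms in the next theorem are recalled in Section~\ref{sec:notation}.

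\begin{thm}\label{thm:main}
Let $E\subseteq\inter Q$ and assume one of the following:
\begin{enumerate}[(a)]
\item $Y$ is an absolute Lipschitz retract, for example a finite-dimensional space, $c_0$, $C[0,1]$ or $\ell_\infty$;
\item $E$ is a countable union of totally bounded sets, and $X$ or $Y$ has the bounded approximation property;
\item $E$ is a countable union of sets of finite Nagata dimension.
\end{enumerate}
If $E$ is $\sigma$-super-unrectifiable, then $E$ is $W$-extreme. If $E$ is separable and $Y\ne\{0\}$, the converse holds as well.
\end{thm}
So for a separable domain and a finite-dimensional co-domain the $W$-extreme sets are completely determined. The converse needs none of (a)--(c), and holds in a stronger form.

\begin{thm}\label{thm:nec}
There is an absolute constant $c>0$ with the following property. Let $Y\ne\{0\}$ and let $E\subseteq\inter Q$ be separable and not $\sigma$-super-unrectifiable. Let $\mc S$ be the set of $f\in\Lip_1(Q,Y)$ for which there is $x\in E$ with
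\[
\osc(f,x,r)\ge cr\qquad\text{for all sufficiently small }r>0.
\]
Then $\mc S$ is non-meagre in every non-empty open subset of $\Lip_1(Q,Y)$. If $E$ is analytic, then $\mc S$ is residual.
\end{thm}
At such a point $x$ we have $0\notin\mc D_f(x)$, so $E$ is not even $\{0\}$-extreme.

\begin{cor}\label{cor:compact}
Let $Y\ne\{0\}$, let $X$ or $Y$ have the bounded approximation property, and let $E\subseteq\inter Q$ lie in a $\sigma$-compact subset of $X$. Then $E$ is $W$-extreme if and only if it lies in a $\sigma$-compact purely unrectifiable set.
\end{cor}
This applies to every $Y\neq\{0\}$ when $X$ is a Hilbert space, an $L_p$ space or a space with a basis. When $\dim X<\infty$ it applies to every $E\subseteq\inter Q$, and says that the $W$-extreme sets are exactly the subsets of those in~\cite[Theorem~1.2]{DM}.

One might hope that $F_\sigma$ purely unrectifiable sets are always $W$-extreme, or that (a)--(c) can be dropped from Theorem~\ref{thm:main}. Neither is true.

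\begin{thm}\label{thm:examples}\leavevmode
\begin{enumerate}[(i)]
\item Every infinite-dimensional Banach space $X$ contains a closed, separable, purely unrectifiable set $E\subseteq\inter\Ball_X$ which is not $\sigma$-super-unrectifiable. Hence, with $Q=\Ball_X$, it is not $\{0\}$-extreme for any $Y\ne\{0\}$.
\item There are a closed subspace $X$ of $\ell_4$ and a compact purely unrectifiable set $K\subseteq\inter\Ball_X$ such that every $f\in\Lip_1(\Ball_X,X)$ sufficiently close to the identity has a point $x\in K$ with $0\notin\mc D_f(x)$.
\item Let $X=Y=L_2[0,1]$ and $Q=4\Ball_X$. The set of indicator functions is closed and super-unrectifiable, but it is not $\{0\}$-extreme.
\end{enumerate}
\end{thm}
By (ii) and (iii), neither half of hypothesis (b) can be omitted. The set in (iii) is $X^*$-extreme for real-valued functions, by Theorem~\ref{thm:main}(a). Thus in infinite dimension the class of extreme sets depends on the co-domain. We do not describe this class outside the cases (a)--(c), and we do not know whether separability is needed in Theorem~\ref{thm:nec}.

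\section{Preliminaries and Notation.}
\subsection{General notation.}\label{sec:notation}
Open and closed balls are written $B(x,r)$ and $\cl B(x,r)$, and $B(F,t)=\{x\colon\dist(x,F)<t\}$. The Lebesgue measure of $A\subseteq\R$ is $|A|$. For $0<s<t$, the \emph{$(s,t)$-cut-off} around $F$ is the $\frac1{t-s}$-Lipschitz function $\min\{1,(t-\dist(\cdot,F))^+/(t-s)\}$. A mapping is \emph{$L$-bi-Lipschitz} if it multiplies each distance by a factor in $[1/L,L]$. An \emph{analytic} set is a continuous image of $\N^\N$.

We write $\lip(g,x)=\inf_{r>0}\Lip(g|_{B(x,r)})$. This is a seminorm in $g$ and is submultiplicative under composition. For scalar $\chi$ it satisfies
\[
\lip(\chi g,x)\le|\chi(x)|\lip(g,x)+\norm{g(x)}\lip(\chi,x).
\]
If $\lip(g,\cdot)\le L$ on a convex set, then $g$ is $L$-Lipschitz there. For $f,g\in\Lip_1(Q,Y)$ and balls $\cl B(x,r),\cl B(z,r)\subseteq Q$ we have
\begin{equation}\label{eq:osc}
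|\osc(f,x,r)-\osc(g,z,r)|\le2\norm{f-g}_\infty+2\norm{x-z}.
\end{equation}
Since $Q$ is bounded, mappings with Lipschitz constant less than $1$ are dense in $\Lip_1(Q,Y)$. The set $\mc D_f(x)$ is norm closed~\cite[Lemma~2.1]{DM}.

A Banach space is an \emph{absolute Lipschitz retract} if it is a Lipschitz retract of every metric space containing it; see~\cite[Chapter~1]{BL} for the examples in Theorem~\ref{thm:main}(a). A normed space has the \emph{bounded approximation property} if, for some $\lambda$, its identity can be approximated uniformly on each finite set by finite rank operators of norm at most $\lambda$. The same is then true on each totally bounded set. A metric space $F$ has \emph{finite Nagata dimension} if there are $N,\Lambda$ such that, for every $s>0$, $F$ has a cover by sets of diameter at most $\Lambda s$ of which at most $N$ meet any given subset of diameter at most $s$. All subsets of finite-dimensional normed spaces, and more generally all doubling spaces, have this property~\cite{LS}.

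\subsection{Super-unrectifiable sets.}
A metric space $M$ is \emph{purely unrectifiable} if $\mc H^1(\gamma(A))=0$ whenever $A\subseteq\R$ and $\gamma\colon A\to M$ is Lipschitz. We use the following consequence of Kirchheim's theorems~\cite{Kir}; see~\cite[Lemma~1.11]{AGPP}.
\begin{quote}
(K) If a complete metric space $M$ is not purely unrectifiable and $L>1$, then some compact $A\subseteq\R$ with $|A|>0$ has an $L$-bi-Lipschitz embedding into $M$.
\end{quote}
Fix a free ultrafilter $\omega$ on $\N$ and let $X_\omega$ be the ultrapower of $X$, a Banach space. For bounded $F\subseteq X$, the classes of sequences in $F$ form a closed set $F_\omega\subseteq X_\omega$, and $\dist((x_n),F_\omega)=\lim_\omega\dist(x_n,F)$. The next lemma is an instance of the usual link between ultrapowers and finite representability; compare~\cite{GG}. Pure unrectifiability of all \emph{rescaled} ultralimits, a stronger condition than ours, is studied in~\cite{CC}.

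\begin{lemma}\label{lem:ultra}
For a bounded set $F\subseteq X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is not super-unrectifiable;
\item $F_\omega$ is not purely unrectifiable;
\item there is a compact $A\subseteq\R$ with $|A|>0$, each finite subset of which has a $2$-bi-Lipschitz embedding into $F$.
\end{enumerate}
In particular, the closure of a bounded super-unrectifiable set is super-unrectifiable, and a compact set is super-unrectifiable if and only if it is purely unrectifiable.
\end{lemma}
\begin{proof}
Let $A$ and $L$ witness (i), and let $\{s_1,s_2,\dots\}$ be a dense subset of $A$. The ultralimit of $L$-bi-Lipschitz embeddings $\{s_1,\dots,s_n\}\to F$ extends by continuity to an $L$-bi-Lipschitz embedding $A\to F_\omega$. This gives (ii). Each finite subset of $F_\omega$ has a $\sqrt2$-bi-Lipschitz embedding into $F$, so (K) with $L=\sqrt2$ shows that (ii) implies (iii). Clearly (iii) implies (i). Finally, $(\cl F)_\omega=F_\omega$, and $F_\omega$ is isometric to $F$ when $F$ is compact.
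\end{proof}

\subsection{Comparison with previous results.}
\begin{remark}
Theorem~\ref{thm:main}(c), which assumes nothing about $X$ and $Y$, contains both main theorems of~\cite{DM}. For~\cite[Theorem~1.2]{DM} this is immediate from Lemma~\ref{lem:ultra}. For~\cite[Theorem~1.1]{DM}, let $E\subseteq\inter Q$ be arbitrary and let $\Gamma_k$ be a maximal $1/k$-separated subset of $E$. Each $\Gamma_k$ is super-unrectifiable and, being bounded, has finite Nagata dimension. So for a typical $f$ the set $\{x\in E\colon\mc D_f(x)\supseteq\Ball_W\}$ contains the dense subset $\bigcup_k\Gamma_k$ of $E$. It is relatively $G_\delta$, because $\osc(f-T,x,r)$ is continuous in $x$ and countably many $T$ suffice. Hence it is residual in $E$.
\end{remark}

\section{A typical Lipschitz mapping is extremely non-differentiable throughout a super-unrectifiable set}
In this section we prove the first assertion of Theorem~\ref{thm:main}. The set $F\subseteq X$ is always non-empty and bounded. The only geometric input is the next lemma: making travel near $F$ cheap hardly shortens any distance. Weighted path metrics of this kind were used for compact sets in~\cite[Section~3]{Bate} and~\cite[Section~2]{AGPP}.

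\begin{lemma}\label{lem:metric}
Let $F$ be super-unrectifiable, $\varepsilon\in(0,1)$ and $\eta>0$. Then there are $t>0$ and a metric $d$ on $X$ such that
\[
\norm{x-y}-\eta\le d(x,y)\le\norm{x-y}\qquad\text{for all }x,y\in X,
\]
and $d(x,y)\le\varepsilon\norm{x-y}$ whenever $[x,y]\subseteq B(F,t)$.
\end{lemma}
\begin{proof}
Let $w_n$ equal $\varepsilon$ on $B(F,1/n)$ and $1$ elsewhere. Let $d_n(x,y)$ be the infimum of $\int w_n(\gamma(s))\,ds$ over polygonal paths $\gamma$ from $x$ to $y$, parametrised by arc length. We need only find $n$ for which $d_n$ satisfies the lower bound. If there is none, then there are paths $\gamma_n\colon[0,\ell_n]\to X$ with
\begin{equation}\label{eq:cheap}
\int_0^{\ell_n}w_n(\gamma_n(s))\,ds<\norm{\gamma_n(\ell_n)-\gamma_n(0)}-\eta.
\end{equation}
Each $\gamma_n$ meets $B(F,1/n)$. Deleting an initial or final piece on which $w_n=1$ preserves~\eqref{eq:cheap}, so we may assume that both endpoints lie in the closure of $B(F,1/n)$. Then $\varepsilon\ell_n\le\diam F+2$.

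Extend $\gamma_n$ by a constant beyond $\ell_n$, let $\ell=\lim_\omega\ell_n$, and consider the $1$-Lipschitz curve $\gamma\colon[0,\ell]\to X_\omega$, $\gamma(s)=(\gamma_n(s))_n$. Put $A=\gamma^{-1}(F_\omega)$ and let $C\subseteq[0,\ell)\setminus A$ be compact. The functions $\dist(\gamma_n(\cdot),F)$ are $1$-Lipschitz, so along $\omega$ they converge uniformly on $C$, and their limit is positive there. Thus for $\omega$-almost all $n$ we have $C\subseteq[0,\ell_n]$ and $w_n\circ\gamma_n=1$ on $C$. Using~\eqref{eq:cheap} and taking the supremum over $C$ gives
\[
|[0,\ell]\setminus A|\le\norm{\gamma(\ell)-\gamma(0)}-\eta\le\mc H^1(\gamma([0,\ell]))-\eta.
\]
Hence $\mc H^1(\gamma(A))\ge\eta$, contrary to Lemma~\ref{lem:ultra}.
\end{proof}
A mapping $g$ which is $1$-Lipschitz with respect to this metric $d$ is $1$-Lipschitz for the norm, and satisfies $\lip(g,\cdot)\le\varepsilon$ on $B(F,t)$.

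\begin{define}
Let $Z$ be a normed space. A Lipschitz mapping $h\colon X\to Z$ is \emph{$C$-removable on $F$} if for every $\varepsilon>0$ there are $t>0$ and a $C$-Lipschitz $\psi\colon X\to Z$ such that $\norm\psi_\infty\le\varepsilon$ and $\lip(h-\psi,\cdot)\le\varepsilon$ on $B(F,t)$. It is \emph{removable on $F$} if this holds for some $C$.
\end{define}
The value of $C$ is immaterial. We show this by averaging over nested neighbourhoods, a device also used in~\cite[Lemma~4.6]{DM}, following~\cite{MP}.

\begin{lemma}\label{lem:average}
Let $h\colon X\to Z$ be removable on $F$ and $\varepsilon,t_0>0$. Then there are $t\in(0,t_0)$, a Lipschitz mapping $\psi\colon X\to Z$ and a function $\mu\colon X\to[0,1]$ such that $\norm\psi_\infty\le\varepsilon$, $\psi=0$ outside $B(F,t_0)$, $\mu=1$ on $B(F,t)$ and
\[
\lip(\psi-\mu(x)h,x)\le\varepsilon\qquad\text{for every }x\in X.
\]
In particular, $h$ is $(\Lip(h)+1)$-removable on $F$.
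\end{lemma}
\begin{proof}
Let $h$ be $C$-removable and fix an integer $N\ge2(C+1)/\varepsilon$. We define $\psi_j$ and $t_j$ for $j=1,\dots,N$ in turn. Apply the definition with $\min\{\varepsilon/2,t_{j-1}/4\}$ in place of $\varepsilon$, and multiply the resulting mapping by the $(t_{j-1}/4,t_{j-1}/2)$-cut-off around $F$. The product $\psi_j$ is $(C+1)$-Lipschitz, is bounded by $\varepsilon$ and vanishes outside $B(F,t_{j-1}/2)$. For some $t_j\in(0,t_{j-1}/4)$ it satisfies $\lip(h-\psi_j,\cdot)\le\varepsilon/2$ on $B(F,t_j)$.

Put $\psi=\frac1N\sum_j\psi_j$ and $t=t_N$. Given $x$, let $m$ be the number of $j\in\{1,\dots,N\}$ with $x\in B(F,t_j)$, and let $\mu(x)=m/N$. For $j\le m$ we have $\lip(\psi_j-h,x)\le\varepsilon/2$. For $j\ge m+2$ the mapping $\psi_j$ vanishes near $x$. Therefore $\lip(\psi-\mu(x)h,x)\le\varepsilon/2+(C+1)/N\le\varepsilon$.
\end{proof}

The three parts of the next lemma correspond to the three hypotheses of Theorem~\ref{thm:main}. In part (c) we build the usual partition of unity for a Nagata cover (see~\cite{LS}, and~\cite{JPPQ} for related approximation results) from the metric $d$ instead of the norm.

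\begin{lemma}\label{lem:removable}
Let $F$ be super-unrectifiable.
\begin{enumerate}[(a)]
\item If $Z$ is an absolute Lipschitz retract, then every Lipschitz $h\colon X\to Z$ is removable on $F$.
\item The same holds if $F$ is totally bounded and $Z$ is a normed space with the bounded approximation property.
\item If $F$ has finite Nagata dimension, then $\id_X$ is removable on $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\varepsilon\in(0,1)$. In (a) and (b) we may assume $\Lip(h)\le1$.

(a) Embed $Z$ isometrically in some $\ell_\infty(I)$ and let $P$ be a $\lambda$-Lipschitz retraction onto $Z$. Take $d,t$ from Lemma~\ref{lem:metric} with $\eta=\varepsilon$, and define $g\colon X\to\ell_\infty(I)$ by
\[
g_i(x)=\inf_{y\in X}\bigl(h_i(y)+d(x,y)\bigr),\qquad i\in I.
\]
Then $h_i-\varepsilon\le g_i\le h_i$, and $g$ is $1$-Lipschitz with respect to $d$. So $\psi=h-P\circ g$ is $(1+\lambda)$-Lipschitz, $\norm\psi_\infty\le\lambda\varepsilon$, and $\lip(h-\psi,\cdot)\le\lambda\varepsilon$ on $B(F,t)$.

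(b) Choose a finite rank operator $S$ on $Z$ with $\norm S\le\lambda$ and $\norm{h-Sh}\le\varepsilon$ on $F$, where $\lambda$ depends only on $Z$. By (a), the mapping $Sh\colon X\to S(Z)$ is removable. By Lemma~\ref{lem:average} it is $(\lambda+1)$-removable, whatever the rank of $S$. Let $\psi_0$ witness this for $\varepsilon$. Let $\chi$ be the $(\varepsilon,2\varepsilon)$-cut-off around $F$ and put $\psi=\psi_0+\chi\cdot(h-Sh)$. On $B(F,2\varepsilon)$ we have $\norm{h-Sh}\le(3+2\lambda)\varepsilon$. Hence $\norm\psi_\infty\le(4+2\lambda)\varepsilon$ and $\Lip(\psi)\le5+4\lambda$. On $B(F,\varepsilon)$ we have $h-\psi=Sh-\psi_0$, which gives the remaining requirement.

(c) Let $(F_i)$ be a cover of $F$ by non-empty subsets as in the definition of Nagata dimension, with constants $N,\Lambda$ and $s=\varepsilon$. Pick $z_i\in F_i$. Take $d,t$ from Lemma~\ref{lem:metric} with $\eta=s/12$, and set
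\[
p_i=\Bigl(\frac s4-d(\cdot,F_i)\Bigr)^+,\qquad q_i=\frac{p_i}{\max\{s/8,\sum_jp_j\}},\qquad\psi(y)=\sum_iq_i(y)(y-z_i).
\]
Fix $x\in X$. At most $N$ indices satisfy $\dist(x,F_i)<s/2$, and for all other indices $p_i$ vanishes on $B(x,s/6)$. For the former we have $\norm{x-z_i}\le(\Lambda+1)s$ and $\lip(q_i,x)\le8(N+1)/s$. The last bound improves by the factor $\varepsilon$ if $x\in B(F,t)$. With $C=8N(N+1)(\Lambda+1)$ we get $\norm\psi_\infty\le(\Lambda+1)\varepsilon$ and $\Lip(\psi)\le1+C$. On $B(F,s/8)$ we have $\sum_iq_i=1$. So for $x\in B(F,\min\{t,s/8\})$,
\[
\lip(\id_X-\psi,x)=\lip\Bigl(\sum_iq_i(\cdot)(z_i-x),x\Bigr)\le C\varepsilon.\qedhere
\]
\end{proof}

We now make a given mapping almost linear near $F$. No smoothing is involved, which matters because smooth approximation is not available on a general normed space.

\begin{lemma}\label{lem:dense}
Let $B(F,3t_0)\subseteq Q$ for some $t_0>0$. Assume that $\id_X$ is removable on $F$, or that every Lipschitz mapping $X\to Y$ is removable on $F$. Let $f\in\Lip_1(Q,Y)$, $T\in\Ball_{\mc L(X,Y)}$ and $\varepsilon>0$. Then there are $t\in(0,t_0)$ and $g\in\Lip_1(Q,Y)$ with $\norm{g-f}_\infty\le\varepsilon$ and $\lip(g-T,\cdot)\le\varepsilon$ on $B(F,t)$.
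\end{lemma}
\begin{proof}
Let $U=B(F,t_0)$ and $\delta\in(0,t_0)$. In the first case, apply Lemma~\ref{lem:average} to $\id_X$, $\delta$ and $t_0$, and define
\[
g_0(x)=f(x-\psi(x))+T\psi(x),\qquad x\in Q.
\]
For $x\in U$ we have $x-\psi(x)\in B(F,2t_0)$, and
\[
\lip(g_0,x)\le\lip(\id_X-\psi,x)+\lip(\psi,x)\le(1-\mu(x)+\delta)+(\mu(x)+\delta)=1+2\delta.
\]
Also $g_0-T=(f-T)\circ(\id_X-\psi)$, so $\lip(g_0-T,\cdot)\le2\delta$ on $B(F,t)$.

In the second case, let $h\colon X\to Y$ be the product of $f-T$ with the $(t_0,2t_0)$-cut-off around $F$, extended by zero. Apply Lemma~\ref{lem:average} to $h$, $\delta$ and $t_0$, and let $g_0=f-\psi$. Near any $x\in U$,
\[
g_0=(1-\mu(x))f+\mu(x)T-(\psi-\mu(x)h),
\]
so the same two estimates hold.

In both cases $\norm{g_0-f}_\infty\le2\delta$ and $g_0=f$ outside $U$. By Lemma~\ref{lem:patch}, $g_0$ is $(1+2\delta)$-Lipschitz. Then $g=g_0/(1+2\delta)$ is $1$-Lipschitz, $\Lip(g-g_0)\le2\delta$ and $\norm{g-g_0}_\infty\le2\delta(\norm f_\infty+2\delta)$. It remains to take $\delta$ small.
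\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
Write $E$ as a countable union of non-empty super-unrectifiable sets $F$, each with $B(F,3t_0)\subseteq Q$ for some $t_0>0$. Since the relevant properties pass to subsets, we may take these sets totally bounded in case (b) and of finite Nagata dimension in case (c). It suffices to show that each $F$ is $W$-extreme. By Lemma~\ref{lem:removable}, with $Z=X$ or $Z=Y$, Lemma~\ref{lem:dense} applies to $F$.

For $T\in\Ball_W$ and $k\in\N$ let $\mc O_{T,k}$ be the set of $f\in\Lip_1(Q,Y)$ such that
\[
\sup_{x\in F}\osc(f-T,x,r)<r/k\qquad\text{for some }0<r<\min\{t_0,1/k\}.
\]
This set is open, and it is dense by Lemma~\ref{lem:dense}. Intersect these sets over all $k$ and all $T$ in a countable dense subset $D$ of $\Ball_W$. For $f$ in the intersection and $x\in F$, the closed set $\mc D_f(x)$ contains $D$, and hence $\Ball_W$.
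\end{proof}

\section{Separable extreme sets are \texorpdfstring{$\sigma$}{sigma}-super-unrectifiable}
In this section we prove Theorem~\ref{thm:nec}. As in~\cite{PT}, the starting point is that steepness along a curve survives small perturbations at many points of the curve. Here the set need not meet any one curve in positive length. We therefore make a mapping steep along infinitely many curves at once, and select one of them only when we know how closely it has to follow the set.

Fix $e\in Y$ and $e^*\in Y^*$ with $\norm e=\norm{e^*}=e^*(e)=1$, and put
\[
a=\frac1{48},\qquad b=\frac1{60},\qquad c=\frac{a^2b}{3200},\qquad\kappa=\frac c4.
\]
\begin{define}
A \emph{state} is a triple $\sigma=(g,z,\rho)$ with $g\in\Lip_1(Q,Y)$, $\rho>0$, $\cl B(z,2\rho)\subseteq Q$ and
\[
g(y)=g(z)+a\norm{y-z}e\qquad\text{for }y\in\cl B(z,2\rho).
\]
We write $V(\sigma)=B(z,\kappa\rho)\subseteq X$ and $\mc B(\sigma)=\cl B(g,\kappa\rho)\subseteq\Lip_1(Q,Y)$. Given $\mc O\subseteq\Lip_1(Q,Y)$, a state $\sigma'=(g',z',\rho')$ is an \emph{$\mc O$-successor} of $\sigma$ if $z'\in V(\sigma)$, $\rho'\le\rho/2$, $\mc B(\sigma')\subseteq\mc B(\sigma)\cap\mc O$ and
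\begin{equation}\label{eq:succ}
\osc(f,x,r)\ge cr\qquad\text{whenever }f\in\mc B(\sigma'),\ x\in V(\sigma'),\ \rho'\le r\le\rho.
\end{equation}
\end{define}

\begin{lemma}\label{lem:step}
Let $\sigma=(g,z,\rho)$ be a state, let $\mc O\subseteq\Lip_1(Q,Y)$ be open and dense, and suppose that $F\subseteq V(\sigma)$ is not super-unrectifiable. Then $\sigma$ has an $\mc O$-successor $\sigma'$ with $V(\sigma')\cap F\ne\emptyset$.
\end{lemma}
\begin{proof}
\emph{The curves.} Take $A$ from Lemma~\ref{lem:ultra}(iii). After restricting it to a short interval about a density point and translating, we may assume that
\[
\{0,\ell\}\subseteq A\subseteq[0,\ell],\qquad|[0,\ell]\setminus A|\le\ell/400,\qquad0<\ell\le\kappa\rho/2.
\]
For each $n$, take a $2$-bi-Lipschitz embedding into $F$ of a finite $1/n$-net of $A$ containing $0$ and $\ell$, and interpolate it affinely. This gives $2$-Lipschitz curves $\gamma_n\colon[0,\ell]\to V(\sigma)$ with $\dist(\gamma_n(s),F)\le2/n$ for $s\in A$. Their endpoints $p_n=\gamma_n(0)$ and $q_n=\gamma_n(\ell)$ satisfy $\ell/2\le\norm{p_n-q_n}\le2\ell$.

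For $i<j<k$ we have
\[
\ell/2\le\norm{p_j-q_j}\le\norm{p_j-q_k}+\norm{p_i-q_k}+\norm{p_i-q_j}.
\]
So no infinite set of indices has $\norm{p_n-q_m}<\ell/6$ for all its pairs $n<m$. The same holds with $p$ and $q$ interchanged. By Ramsey's theorem there is an infinite $I\subseteq\N$ with $\norm{p_n-q_m}\ge\ell/6$ for all $n,m\in I$.

\emph{The perturbation.} Let $h(y)=(\ell/6-\dist(y,\{q_m\colon m\in I\}))^+$ and $g_1=g+\frac12he$. The function $h$ vanishes outside $B(z,\rho)$, so $g_1\in\Lip_1(Q,Y)$ by Lemma~\ref{lem:patch}. For $n\in I$,
\[
e^*(g_1(q_n)-g_1(p_n))\ge\ell/12-2a\ell=\ell/24.
\]
Choose $g_2\in\mc O$ and $\theta\in(0,1/2)$ with $\norm{g_2-g_1}_\infty\le\ell/240$ and $\Lip(g_2)\le1-\theta$. Choose $R\in(0,\ell/4)$ with $\cl B(g_2,3R)\subseteq\mc O$ and set $\rho'=\frac12R\exp(-2/\theta)$. Only now fix $n\in I$, so large that $2/n<\kappa\rho'$.

\emph{The new state.} The function $u(s)=e^*(g_2(\gamma_n(s)))-bs$ is $3$-Lipschitz, and $u(\ell)-u(0)\ge\ell/30-b\ell=\ell/60$. Consider the compact set
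\[
P=\{s\in[0,\ell]\colon u(s')\ge u(s)\text{ for all }s'\in[s,\ell]\}.
\]
The last time at which $u$ takes a given value in $[u(0),u(\ell)]$ belongs to $P$. Hence $|P|\ge\ell/180>2\ell/400$, and there is $s_0\in P\cap A$ with $s_0\le\ell-\ell/400$. Put $z'=\gamma_n(s_0)$. Apply Lemma~\ref{lem:blend} to $g_2$, the ball $\cl B(z',R)$ and $\varphi(y)=g_2(z')+a\norm{y-z'}e$, and call the result $g'$. Then $\sigma'=(g',z',\rho')$ is a state, $\rho'\le\rho/2$, and $V(\sigma')$ meets $F$. We have $\norm{g'-g_2}_\infty\le2R$ and $\norm{g'-g}_\infty\le\ell$, so $\mc B(\sigma')\subseteq\mc B(\sigma)\cap\mc O$.

\emph{The oscillation.} Let $0<r\le\ell/200$ and $y=\gamma_n(s_0+r/2)$. Since $s_0\in P$,
\[
br/2\le e^*(g_2(y)-g_2(z'))\le\norm{y-z'}\le r.
\]
Hence also $e^*(\varphi(y)-\varphi(z'))\ge abr/2$. As $g'(y)$ lies on the segment $[g_2(y),\varphi(y)]$ and $g'(z')=g_2(z')=\varphi(z')$, we get $\osc(g',z',r)\ge abr/2$.

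For $\ell/200\le r\le4\ell/a$, monotonicity in $r$ gives $\osc(g',z',r)\ge ab\ell/400\ge2cr$. For $4\ell/a\le r\le\rho$, moving from $z'$ radially away from $z$ shows that $\osc(g,z',r)\ge ar$, so $\osc(g',z',r)\ge ar-2\ell\ge ar/2$. Thus $\osc(g',z',r)\ge2cr$ for all $r\in(0,\rho]$. Since $4\kappa=c$, inequality~\eqref{eq:succ} follows from~\eqref{eq:osc}.
\end{proof}

To pass from one step to the theorem we use a countable tree of states. This is the argument by which games detect countable unions of small sets; compare~\cite{Kec77}.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\mc U\subseteq\Lip_1(Q,Y)$ be non-empty and open, and let $\mc O_1,\mc O_2,\dots$ be open and dense. We must show that $\mc S$ meets $\mc U\cap\bigcap_k\mc O_k$.

Apply Lemma~\ref{lem:blend} to a member of $\mc U$ with Lipschitz constant less than $1$. It gives, for each $z\in E$, a state $\sigma$ with $z\in V(\sigma)$ and $\mc B(\sigma)\subseteq\mc U$. Since $E$ is separable, there is a countable family $\Sigma_0$ of such states for which the sets $V(\sigma)$ cover $E$.

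Suppose that a countable family $\Sigma_{k-1}$ has been defined. For $\sigma\in\Sigma_{k-1}$ let $F_{\sigma,k}$ consist of the points of $E\cap V(\sigma)$ which lie in $V(\sigma')$ for no $\mc O_k$-successor $\sigma'$ of $\sigma$. By Lemma~\ref{lem:step}, $F_{\sigma,k}$ is super-unrectifiable. By separability, countably many $\mc O_k$-successors $\sigma'$ of $\sigma$ suffice to cover $(E\cap V(\sigma))\setminus F_{\sigma,k}$ with the sets $V(\sigma')$. Let $\Sigma_k$ consist of all the successors so chosen.

By hypothesis, some $x\in E$ lies in none of the countably many sets $F_{\sigma,k}$. We may therefore choose states $\sigma_k=(g_k,z_k,\rho_k)\in\Sigma_k$ with $x\in V(\sigma_k)$, such that $\sigma_k$ is an $\mc O_k$-successor of $\sigma_{k-1}$ for $k\ge1$. The closed balls $\mc B(\sigma_k)$ are nested and their radii tend to $0$. Their common element $f$ lies in $\mc U\cap\bigcap_k\mc O_k$, and~\eqref{eq:succ} gives $\osc(f,x,r)\ge cr$ for all $r\in(0,\rho_0]$. So $f\in\mc S$.

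Now let $E=\pi(\N^\N)$ with $\pi$ continuous. Then $\mc S$ is the union over $m\in\N$ of the projections of the closed sets
\[
\{(f,\alpha)\colon\dist(\pi(\alpha),X\setminus Q)\ge2/m,\ \osc(f,\pi(\alpha),r)\ge cr\text{ for all }r\in(0,1/m]\}
\]
in $\Lip_1(Q,Y)\times\N^\N$. The projection of a closed set along $\N^\N$ is obtained from closed sets by the Souslin operation, which preserves the Baire property in every topological space~\cite[29.14]{Kec}. So $\mc S$ has the Baire property. Being non-meagre in every non-empty open set, it is residual.
\end{proof}
This also completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Let $E\subseteq\bigcup_nK_n$ with $K_n$ compact. By Theorem~\ref{thm:main}(b), $E$ is $W$-extreme if and only if it is a union of super-unrectifiable sets $F_m$, $m\in\N$. In that case the compact sets $\cl{F_m\cap K_n}$ cover $E$, and they are purely unrectifiable by Lemma~\ref{lem:ultra}. The same lemma gives the other implication.
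\end{proof}

\section{Purely unrectifiable sets which are not extreme}
In this section we prove Theorem~\ref{thm:examples}. The first two examples use the following test.
\begin{lemma}\label{lem:test}
Let $S_n$ be operators of norm at most $\lambda$ on a Banach space $Z$, converging pointwise to the identity. If $E\subseteq Z$ is closed and each $S_n(E)$ is countable, then $E$ is purely unrectifiable.
\end{lemma}
\begin{proof}
Otherwise (K) gives a $2$-bi-Lipschitz $\gamma\colon A\to E$, with $A$ compact and $|A|>0$. Extend $\gamma$ affinely across the gaps of $A$. Since $S_n\gamma(A)$ is countable, for $s<t$ in $A$ we have
\[
\norm{S_n\gamma(t)-S_n\gamma(s)}\le\mc H^1(S_n\gamma([s,t]))\le2\lambda|[s,t]\setminus A|.
\]
Letting $n\to\infty$ gives $t-s\le4\lambda|[s,t]\setminus A|$, which fails near a density point of $A$.
\end{proof}

\subsection{A closed set in any infinite-dimensional space.}
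\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
Let $(e_n)$ be a normalised basic sequence in $X$. Let $G$ be the closed subgroup of all convergent sums $\sum_na_ne_n$ with $a_n\in2^{-n}\Z$, and let $E$ be the closure of $G\cap B(0,1/2)$. Lemma~\ref{lem:test}, applied to the basis projections, shows that $E$ is purely unrectifiable.

Every non-empty relatively open subset of $E$ contains $G\cap B(x,r)$ for some $x\in G$ and $r>0$. Hence it contains $x+(2^{-n}\Z\cap[0,r))e_n$ for all $n$, and so a $2$-bi-Lipschitz copy of every finite subset of $[0,r/2]$. By Lemma~\ref{lem:ultra}, super-unrectifiable subsets of $E$ are therefore nowhere dense in $E$. By Baire's theorem $E$ is not $\sigma$-super-unrectifiable, and Theorem~\ref{thm:nec} applies.
\end{proof}

\subsection{A compact set in a subspace of \texorpdfstring{$\ell_4$}{l4}.}
The space is a variant of Davie's version~\cite{Davie} of Enflo's space without the approximation property~\cite{Enf73}. Its key feature is theirs: the normalised traces of an operator on consecutive blocks almost agree. We apply this to Gaussian averages of a Lipschitz mapping, using the $k$th block at scale $2^{-k}$.

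Let $d_k=2^k$. Write $\ell_4$ as the $\ell_4$-sum of the spaces $V_k=\ell_4^{3d_k}$, $k\ge0$, with coordinate projections $P_k$. Let $U_k=[A_k\,|\,B_k]\in SO(3d_k)$, where $A_k\colon\R^{d_k}\to V_k$ and $B_k\colon\R^{d_{k+1}}\to V_k$. For $k\ge1$ put
\[
J_k=B_{k-1}+A_k\colon\R^{d_k}\to V_{k-1}\oplus V_k,\qquad H_k=J_k(\R^{d_k}),
\]
and let $X$ be the closed span of the spaces $H_k$. Both $A_k^\top P_kJ_j$ and $B_{k-1}^\top P_{k-1}J_j$ equal the identity if $j=k$ and vanish otherwise. So $A_k^\top P_k$ and $B_{k-1}^\top P_{k-1}$ restrict to the same operator $\pi_k\colon X\to\R^{d_k}$. For an $X$-valued linear mapping $T$ whose domain contains $H_k$, let $\beta_k(T)=d_k^{-1}\tr(\pi_kTJ_k)$.

\begin{lemma}\label{lem:trace}
The matrices $U_k$ can be chosen so that, for a summable sequence $(\alpha_k)$, every linear $T\colon H_k+H_{k+1}\to X$ satisfies $|\beta_k(T)-\beta_{k+1}(T)|\le\alpha_k\norm T$.
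\end{lemma}
\begin{proof}
Using $\pi_k=A_k^\top P_k$ and $\pi_{k+1}=B_k^\top P_k$, we get $\beta_k(T)-\beta_{k+1}(T)=d_k^{-1}\tr(P_kTM_k)$, where
\begin{align*}
M_k&=J_kA_k^\top-\tfrac12J_{k+1}B_k^\top\\
&=B_{k-1}A_k^\top+\bigl(A_kA_k^\top-\tfrac12B_kB_k^\top\bigr)-\tfrac12A_{k+1}B_k^\top.
\end{align*}
So we may take $\alpha_k=d_k^{-1}\sum_l\norm{M_ke_l}$, where $(e_l)$ is the standard basis of $V_k$.

Choose the $U_k$ independently according to Haar measure. The three terms in the last line map into $V_{k-1}$, $V_k$ and $V_{k+1}$ respectively. The outer two are linear in $U_k$, and the middle one is $U_kDU_k^\top$ with $D$ diagonal of trace zero. Hence, for fixed $U_{k\pm1}$, each matrix entry of $M_k$ is a function of $U_k$ with mean zero, and it is $2$-Lipschitz in the Hilbert--Schmidt metric. By concentration of measure~\cite[Theorem~5.17]{Meckes}, such a function on $SO(n)$, $n\ge3$, has fourth moment $O(n^{-2})$. A column of $M_k$ has $O(d_k)$ entries, so $\Ex\norm{M_ke_l}^4=O(d_k^{-1})$. Thus $\Ex\alpha_k=O(2^{-k/4})$, and $\sum_k\alpha_k<\infty$ almost surely.
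\end{proof}

Fix such matrices. Let $\gamma_k$ be independent standard Gaussian vectors in $\R^{d_k}$, and define
\[
\xi_k=d_k^{-1/4}J_k\gamma_k,\qquad\xi_k^*=d_k^{-3/4}\skp{\gamma_k,\pi_k(\cdot)}\in X^*,\qquad\zeta_k=\sum_{j\ge k}2^{-j}\xi_j.
\]
The vector $J_k\gamma_k$ has $\frac92d_k$ coordinates, each of variance at most $1$. Also $\norm{\pi_kx}_2\le(3d_k)^{1/4}\norm x$. Therefore
\begin{equation}\label{eq:moments}
\Ex\norm{\xi_k}^4\le16,\qquad(\Ex\norm{\zeta_k}^4)^{1/4}\le4\cdot2^{-k},\qquad\Ex\norm{\xi_k^*}^2\le2.
\end{equation}
Moreover, $\norm{\xi_k}$ is a $\sqrt2d_k^{-1/4}$-Lipschitz function of $\gamma_k$ with mean at most $2$. The Gaussian Poincar\'e inequality and Chebyshev's inequality give
\begin{equation}\label{eq:tail}
\mathbb P(\norm{\xi_k}>3)\le2\cdot2^{-k/2}.
\end{equation}
Let $N_k$ be a finite $2^{-k}$-net in $3\Ball_{H_k}$, and put $\varepsilon_k=2\alpha_k+24\cdot2^{-k/2}+6\cdot2^{-k}$.

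\begin{lemma}\label{lem:walk}
Let $g\colon X\to X$ be bounded and $2$-Lipschitz, and let
\[
\tau_k(x)=2^k\,\Ex\,\xi_k^*\bigl(g(x+\zeta_k)\bigr).
\]
For every $x\in X$ and $k\ge1$ there is $u\in N_k$ with $\tau_{k+1}(x+2^{-k}u)\ge\tau_k(x)-\varepsilon_k$.
\end{lemma}
\begin{proof}
The mapping $v\mapsto\Ex g(x+v+\zeta_k)$ on $H_k+H_{k+1}$ is $2$-Lipschitz. It is smooth, being a convolution with a non-degenerate Gaussian measure. Let $T$ be its derivative at $0$, so $\norm T\le2$. For $j\in\{k,k+1\}$ and $v\in\R^{d_j}$, differentiating the density of $\gamma_j$ gives
\[
TJ_jv=2^jd_j^{1/4}\,\Ex\bigl[\skp{\gamma_j,v}\,g(x+\zeta_k)\bigr].
\]
Hence $\beta_j(T)=2^j\Ex\xi_j^*(g(x+\zeta_k))$, that is,
\[
\beta_k(T)=\tau_k(x),\qquad\beta_{k+1}(T)=\Ex\,\tau_{k+1}(x+2^{-k}\xi_k).
\]
Since also $\beta_k(T)=\Ex\xi_k^*(T\xi_k)$, \eqref{eq:moments} shows that $|\tau_k(x)|\le6$, for all $k$ and $x$. By Lemma~\ref{lem:trace} and~\eqref{eq:tail}, some $v\in3\Ball_{H_k}$ therefore satisfies
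\[
\tau_{k+1}(x+2^{-k}v)\ge\tau_k(x)-2\alpha_k-24\cdot2^{-k/2}.
\]
By~\eqref{eq:moments}, $\tau_{k+1}$ is $6\cdot2^k$-Lipschitz. So any $u\in N_k$ within $2^{-k}$ of $v$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
Choose $m$ with $25\cdot2^{-m}+\sum_{k\ge m}\varepsilon_k\le1/2$ and let
\[
K=\Bigl\{\sum_{k\ge m}2^{-k}u_k\colon u_k\in N_k\Bigr\}\subseteq\inter\Ball_X.
\]
This set is compact. Each of its coordinates in $\ell_4$ takes finitely many values, so it is purely unrectifiable by Lemma~\ref{lem:test}.

Let $f\in\Lip_1(\Ball_X,X)$ satisfy $\norm{f-\id}_\infty\le4^{-m}$. Let $g$ be the composition of $f$ with the radial retraction $X\to\Ball_X$, and define $\tau_k$ as in Lemma~\ref{lem:walk}. We have $\norm{g(y)-y}\le4^{-m}+\norm y^2$ for all $y\in X$, and $2^m\Ex\xi_m^*(\zeta_m)=1$. By~\eqref{eq:moments},
\[
|\tau_m(0)-1|\le2^m\sqrt2\cdot17\cdot4^{-m}\le25\cdot2^{-m}.
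\]
Starting from $x_m=0$, Lemma~\ref{lem:walk} gives points $x_{k+1}=x_k+2^{-k}u_k$, $u_k\in N_k$, with $\tau_k(x_k)\ge1/2$ for all $k\ge m$. Their limit $x$ lies in $K$, and $\norm{x-x_k}\le6\cdot2^{-k}$.

Put $r_k=1000\cdot2^{-k}$ and $w=x_k+\zeta_k-x$. Then $(\Ex\norm w^4)^{1/4}\le10\cdot2^{-k}$ and
\[
\norm{g(x+w)-g(x)}\le\osc(g,x,r_k)+2\norm w^2/r_k.
\]
As $\Ex\xi_k^*=0$, the Cauchy--Schwarz inequality yields
\[
\tfrac12\le2^k\,\Ex\,\xi_k^*\bigl(g(x+w)-g(x)\bigr)\le\sqrt2\,\bigl(2^k\osc(g,x,r_k)+\tfrac15\bigr).
\]
Thus $\osc(g,x,r_k)\ge10^{-4}r_k$ for all $k\ge m$. Since $r_{k+1}=r_k/2$ and $g=f$ near $x$, it follows that $0\notin\mc D_f(x)$.
\end{proof}

\subsection{Indicator functions in Hilbert space.}
Let $X=Y=L_2[0,1]$ and $Q=4\Ball_X$, and let $E$ be the closed set of indicator functions. It contains Hamming cubes of every dimension at every place and scale. The rigidity of these cubes under mappings into Hilbert space goes back to Enflo~\cite{Enf69}.

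We need one maximal inequality. For a function $\Gamma$ on $\{0,1\}^d$, let $\mc N_p\Gamma(x)=\Ex\Gamma(y)$, where $y$ is obtained by flipping each coordinate of $x$ independently with probability $p$. With $1-2p=\exp(-t)$ these operators form a symmetric Markov semigroup for the uniform probability measure. So Stein's maximal theorem~\cite[Chapter~III]{Stein} gives an absolute constant $C_0$ such that
\begin{equation}\label{eq:stein}
\Bigl\lVert\sup_{0<p<1/2}|\mc N_p\Gamma|\Bigr\rVert_{L_2}\le C_0\norm\Gamma_{L_2}.
\end{equation}
Fix $\eta>0$ with $C_0\sqrt{8\eta}+4\eta\le1/6$. Call $(g,z,\rho)$ \emph{admissible} if $g\in\Lip_1(Q,Y)$, $z\in E$, $0<\rho\le1$ and $g(y)=g(z)+(1-\eta)(y-z)$ on $\cl B(z,\rho)$.

\begin{lemma}\label{lem:cube}
Let $(g,z,\rho)$ be admissible and let $\mc O\subseteq\Lip_1(Q,Y)$ be open and dense. Then there is an admissible $(g',z',\rho')$ with $\norm{z'-z}\le\rho$, $\rho'\le\rho/40$, $\cl B(g',\eta\rho')\subseteq\cl B(g,\eta\rho)\cap\mc O$ and $\osc(g',z',r)\ge r/4$ for all $r\in[\rho',\rho]$.
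\end{lemma}
\begin{proof}
Choose $g_1\in\mc O$ and $\theta\in(0,\eta)$ with $\norm{g_1-g}_\infty\le\eta\rho/2$ and $\Lip(g_1)\le1-\theta$. Choose $R\in(0,\rho/40)$ with $\cl B(g_1,3R)\subseteq\cl B(g,\eta\rho)\cap\mc O$. Put $\rho'=R\exp(-2/\theta)$ and fix an integer $d\ge96(\rho/\rho')^2$.

Divide $[0,\rho^2]$ into $d$ equal intervals. For $x\in E$ let $x^i$ be obtained by changing $x$ to $1-x$ on the $i$th interval. The vectors $x^i-x$ are orthogonal, and each has squared norm $\rho^2/d$. Let $\Omega\subseteq E\cap\cl B(z,\rho)$ be the copy of $\{0,1\}^d$ generated from $z$ by these flips. The mapping $h(y)=(y-z)-(g_1(y)-g(z))$ satisfies $\norm h\le2\eta\rho$ on $\Omega$. For $x,y\in\Omega$ put
\[
\Delta(x,y)=\skp{h(y)-h(x),y-x}=\norm{y-x}^2-\skp{g_1(y)-g_1(x),y-x},
\]
and let $\Gamma(x)=\sum_i\Delta(x,x^i)$. Then $0\le\Delta(x,y)\le2\norm{y-x}^2$, so $0\le\Gamma\le2\rho^2$. By the symmetry $x\leftrightarrow x^i$, the mean of $\Gamma$ over $\Omega$ equals the mean of $-2\skp{h(x),\sum_i(x^i-x)}$, which is at most $4\eta\rho^2$. Hence $\norm\Gamma_{L_2}\le\sqrt{8\eta}\rho^2$. By~\eqref{eq:stein} there is $z'\in\Omega$ with $\mc N_p\Gamma(z')\le C_0\sqrt{8\eta}\rho^2$ for all $p\in(0,1/2)$.

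Apply Lemma~\ref{lem:blend} to $g_1$, $\cl B(z',R)$ and $\varphi(y)=g_1(z')+(1-\eta)(y-z')$ to get $g'$. Only the bound on the oscillation remains to be checked.

Let $r\in[\rho',\rho]$ and $p=r^2/(3\rho^2)$. Write $v_i=(z')^i-z'$ and $y=z'+\sum_i\delta_iv_i$, where the $\delta_i\in\{0,1\}$ are independent with mean $p$. Split $y-z'=\sum_i(\delta_i-p)v_i+p\sum_iv_i$. Conditioning on the other $\delta_j$ in the $i$th term of the first sum, we find
\begin{align*}
\Ex\Delta(z',y)&=p(1-p)\,\Ex\Gamma(y)+p\,\Ex\Bigl\langle h(y)-h(z'),\sum_iv_i\Bigr\rangle\\
&\le p\rho^2\bigl(C_0\sqrt{8\eta}+4\eta\bigr)\le r^2/18.
\end{align*}
The variable $\norm{y-z'}^2=\rho^2d^{-1}\sum_i\delta_i$ has mean $r^2/3$. By Chebyshev's inequality it lies outside $[r^2/4,r^2]$ with probability at most $16/(pd)\le1/2$. Since $\Delta\ge0$, some $y$ satisfies both $r/2\le\norm{y-z'}\le r$ and $\Delta(z',y)\le r^2/9$. For this $y$,
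\[
\skp{g_1(y)-g_1(z'),y-z'}\ge\tfrac12\norm{y-z'}^2.
\]
The same inequality holds for $\varphi$, and hence for $g'$. So $\norm{g'(y)-g'(z')}\ge r/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
On $E$ the squared distance equals the $L_1$ distance, so it obeys the triangle inequality. Let $|A|>0$ and $L\ge1$. Near a density point of $A$ we find $s_0<\dots<s_N$ in $A$ with all gaps smaller than $(s_N-s_0)/L^4$. An $L$-bi-Lipschitz embedding of these points into $E$ would give
\[
L^{-2}(s_N-s_0)^2\le L^2\sum_i(s_i-s_{i-1})^2<L^{-2}(s_N-s_0)^2.
\]
So $E$ is super-unrectifiable.

Let $\mc O_1,\mc O_2,\dots$ be open and dense in $\Lip_1(Q,Y)$. Starting from $(g_0,z_0,\rho_0)=((1-\eta)\id,0,1)$, apply Lemma~\ref{lem:cube} with $\mc O_k$ to obtain $(g_k,z_k,\rho_k)$. Then $g_k\to f\in\bigcap_k\mc O_k$ and $z_k\to x\in E$, with $\norm{f-g_k}_\infty\le\eta\rho_k$ and $\norm{x-z_k}\le2\rho_k$. By~\eqref{eq:osc},
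\[
\osc(f,x,r)\ge r/4-5\rho_k\ge r/8\qquad\text{for }40\rho_k\le r\le\rho_{k-1}.
\]
By monotonicity in $r$, $\osc(f,x,r)\ge r/320$ for all $r\in(0,1]$. Thus every residual set contains a mapping $f$ with $0\notin\mc D_f(x)$ for some $x\in E$.
\end{proof}

\appendix
\section{Patching Lipschitz mappings.}
The two lemmas below are standard. The first is essentially~\cite[Lemma~A.3]{DM}.
\begin{lemma}\label{lem:patch}
Let $f\colon Q\to Y$ be $L$-Lipschitz and let $U$ be open with $\cl U\subseteq Q$. If $g\colon Q\to Y$ is continuous, $g=f$ outside $U$ and $\lip(g,\cdot)\le L$ on $U$, then $g$ is $L$-Lipschitz.
\end{lemma}
\begin{proof}
Let $x,y\in Q$. The estimate is clear if $[x,y]\subseteq U$. Otherwise let $x'$ and $y'$ be the first and last points of $[x,y]$ outside $U$. They lie in $Q\setminus U$, while $[x,x')$ and $(y',y]$ lie in $U$. Add the estimates for the pairs $(x,x')$, $(x',y')$ and $(y',y)$.
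\end{proof}

\begin{lemma}\label{lem:blend}
Let $\theta\in(0,1)$ and $\cl B(z,R)\subseteq Q$. Let $g,\varphi\colon Q\to Y$ be $(1-\theta)$-Lipschitz with $g(z)=\varphi(z)$. Then there is $g'\in\Lip_1(Q,Y)$ such that $\norm{g'-g}_\infty\le2R$, $g'=\varphi$ on $\cl B(z,R\exp(-2/\theta))$, and $g'(y)\in[g(y),\varphi(y)]$ for all $y\in Q$.
\end{lemma}
\begin{proof}
Let $\chi(y)=\min\{1,\frac\theta2\log^+(R/\norm{y-z})\}$, with $\chi(z)=1$, and let $g'=(1-\chi)g+\chi\varphi$. For $y\ne z$ we have $\norm{g(y)-\varphi(y)}\le2\norm{y-z}$ and $\lip(\chi,y)\le\theta/(2\norm{y-z})$. Hence $\lip(g',\cdot)\le(1-\theta)+\theta=1$ on $B(z,R)$, and Lemma~\ref{lem:patch} applies. The other properties are immediate.
\end{proof}

\end{document}
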